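\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of the Tait--Verstra\"{e}te theorem\\ on product-injective labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n,d)$ be the least $N$ such that every $n$-vertex graph of maximum degree at most $d$ can have its vertices labeled by distinct integers from $\{1,\dots,N\}$ so that no two edges have the same product of labels. Tait and Verstra\"{e}te proved that $P(n,d)\sim n$ for $d\le\sqrt n(\log n)^{-a}$ and that $P(n,d)\sim n\log n$ for $d\ge\sqrt n(\log n)^{b}$, whenever $a>\log 2$ and $b>4.5$. We give a short proof of both statements which uses no outside result except the Prime Number Theorem. It works for all $a>1/2$ and $b>3$.
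\end{abstract}

\section{Introduction}

An injection from the vertex set of a graph $G$ to the positive integers is a {\em product-injective labeling} if the products of the labels at the two ends of an edge are different for different edges. Write $P(G)$ for the least $N$ such that $G$ has such a labeling with values in $[N]$, and $P(n,d)$ for the largest value of $P(G)$ among graphs with $n$ vertices and maximum degree at most $d$. Labels are distinct, and the first $n$ primes can always serve as labels, so the Prime Number Theorem gives
\begin{equation}\label{trivial}
n\le P(G)\le(1+o(1))\,n\log n
\end{equation}
for every $n$-vertex graph $G$. Tait and Verstra\"{e}te~\cite{TV} showed that $P(n,d)$ passes from one of these extremes to the other when $d$ is within a power of $\log n$ of $\sqrt n$. We prove their theorem in the following slightly stronger form.

\begin{theorem}\label{main}
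Let $d=d(n)\ge0$ and $n\to\infty$.
\begin{itemize}
\item[\rm(i)] If $d=o\big(\sqrt{n/\log n}\,\big)$, then $P(n,d)\sim n$.
\item[\rm(ii)] If $d/(\sqrt n(\log n)^3)\to\infty$, then $P(n,d)\sim n\log n$. If also $d\le n$, then the random graph $G_{n,d/n}$ satisfies $P(G_{n,d/n})\sim n\log n$ almost surely.
\end{itemize}
\end{theorem}

Thus (i) covers $d\le\sqrt n(\log n)^{-a}$ for every $a>1/2$, and (ii) covers $d\ge\sqrt n(\log n)^b$ for every $b>3$. In~\cite{TV} the same conclusions, including the one for random graphs, are obtained for $a>\log2$ and $b>4.5$. The case of the complete graph goes back to Erd\H{o}s~\cite{E}, and the corresponding problems for sums and differences were studied by Bollob\'{a}s and Pikhurko~\cite{BP}.

The proof of (i) in~\cite{TV} selects labels with few divisors by the Hardy--Ramanujan Theorem and then applies a local lemma. We allow all labels in $[N]$ and count labelings by induction. This style of counting is due to Rosenfeld~\cite{R} and was developed by Wanless and Wood~\cite{WW}.

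For (ii) we keep the outline of~\cite{TV}, which is to take a union bound over the labelings of a random graph, and to find equal products as 4-cycles in a bipartite graph introduced by Erd\H{o}s~\cite{E}. In~\cite{TV} this bipartite graph is cut into dyadic pieces, with a separate argument for the largest primes; a similar decomposition appears in the work of Liu and Pach~\cite{LP}. We instead put weights into the double counting of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n~\cite{KST}, which treats the whole graph at once with no cases. We also observe that different 4-cycles give independent events in the random graph, so there is no need to consider how many pairs of labels share a product.

\medskip

{\bf Notation and Organization.} Section~\ref{prelim} contains two elementary facts about products of integers. Parts (i) and (ii) of Theorem~\ref{main} are proved in Sections~\ref{sparse} and~\ref{dense}.

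We write $[x]$ for the set of positive integers not exceeding $x$, and $\pi(x)$ for the number of primes among them. Logarithms are natural. Labels always come from a set $[N]$, and throughout
\[ h=h(N)=\sum_{k=1}^N\frac1k=\log N+O(1). \]
The random graph $G_{n,p}$ has vertex set $[n]$ and contains each possible edge independently with probability $p$. {\em Almost surely} means with probability tending to $1$ as $n\to\infty$.

\section{Preliminaries}\label{prelim}

Both facts in this section are known, and we prove them to keep the paper self-contained.

\medskip

{\bf Equal products.} The first is the standard bound on the multiplicative energy of an interval.

\begin{proposition}\label{energy}
The equation $x_1x_2=x_3x_4$ has at most $2hN^2$ solutions in $[N]^4$.
\end{proposition}

\begin{proof}
Write $x_1/x_3=x_4/x_2=r/s$ in lowest terms, and let $k=\max\{r,s\}\le N$. For given $k$ there are at most $2k$ choices of $(r,s)$. Each of $(x_1,x_3)$ and $(x_4,x_2)$ is a multiple of $(r,s)$, so each has at most $N/k$ choices. The total is at most $\sum_{k=1}^N2k(N/k)^2=2hN^2$.
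\end{proof}

{\bf Factorization.} The second is due to Erd\H{o}s~\cite{E}.

\begin{proposition}\label{factor}
Every $x\in[N]$ is a product $uv$ of positive integers such that $v\le N^{2/3}$, and $u$ is prime or $u\le N^{2/3}$.
\end{proposition}

\begin{proof}
Let $v$ be the largest divisor of $x$ in $[N^{2/3}]$, and let $u=x/v$. If $u=rs$ with $r,s>1$, then $x/r$ and $x/s$ are divisors of $x$ larger than $v$, and so they exceed $N^{2/3}$. Hence $r,s<N^{1/3}$ and $u<N^{2/3}$.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{sparse}

Fix $\varepsilon>0$, and put $m=\lceil\varepsilon n\rceil$ and $N=n+2m$. Since $d^2\log n=o(n)$, for large $n$ we have
\begin{equation}\label{room}
d^2nhN^2\le m^4.
\end{equation}
Let $G$ have $n$ vertices and maximum degree at most $d$. For $S\subseteq V(G)$, let $f(S)$ be the number of product-injective labelings of the induced subgraph $G[S]$ with values in $[N]$, so that $f(\emptyset)=1$. We show by induction on $|S|$ that
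\begin{equation}\label{growth}
f(S)\ge m\,f(S\setminus\{v\})\qquad\mbox{for all }v\in S.
\end{equation}
This gives $f(V(G))\ge m^n>0$, and hence $P(G)\le n+2\lceil\varepsilon n\rceil$. As $\varepsilon$ is arbitrary, (i) then follows from~(\ref{trivial}).

Let $F=f(S\setminus\{v\})$. Giving $v$ an unused label extends the $F$ labelings of $S\setminus\{v\}$ to at least $2mF$ injections $\chi:S\to[N]$. Call such an extension {\em bad} if it is not product-injective. For a bad $\chi$ there are distinct edges $vw$ and $xy$ of $G[S]$ with $\chi(v)\chi(w)=\chi(x)\chi(y)$, and these edges are disjoint because $\chi$ is injective. So a bad extension is specified by
\begin{itemize}
\item the edges $vw$ and $xy$, for which there are at most $d\cdot dn/2$ choices;
\item the labels of $v,w,x,y$, for which there are at most $2hN^2$ choices by Proposition~\ref{energy};
\item a product-injective labeling of $G[S\setminus\{v,w,x,y\}]$, for which there are at most $F/m^3$ choices, by three applications of the induction hypothesis.
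\end{itemize}
By~(\ref{room}), at most $d^2nhN^2F/m^3\le mF$ extensions are bad. Therefore $f(S)\ge2mF-mF=mF$, which is~(\ref{growth}). \qed

\section{Proof of Theorem \ref{main}(ii)}\label{dense}

We write $e(H)$ and $C_4(H)$ for the numbers of edges and of 4-cycles in a graph $H$. The parts of our bipartite graphs are sets of integers, and an integer which lies in both parts is regarded as two different vertices.

\subsection{Counting 4-cycles with weights}

\begin{lemma}\label{cycles}
Let $H$ be a bipartite graph with parts $U,V\subseteq[N]$ such that $uv\le N$ for every edge $(u,v)$. If $e(H)\ge|U|$, then
\[ \sqrt{2h\,C_4(H)}\ \ge\ \frac{(e(H)-|U|)^2}{2hN}-|V|. \]
\end{lemma}

\begin{proof}
Let $r_u$ be the degree of $u\in U$. For $v<w$ in $V$, let $c_{vw}$ be the number of common neighbors of $v$ and $w$, and put $W=\sum_{v<w}c_{vw}/w$. Each common neighbor $u$ of $v$ and $w$ satisfies $u\le N/w$, so
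\[ \sum_{u\in U}u\binom{r_u}{2}\le NW, \qquad\mbox{while}\qquad \sum_{v<w}\binom{c_{vw}}{2}=C_4(H). \]
We now use the inequality $t-1\le\sqrt{t(t-1)}$, valid for integers $t\ge0$, followed by the Cauchy--Schwarz Inequality. For the degrees this gives
\[ e(H)-|U|=\sum_{u\in U}(r_u-1)\le\Big(\sum_{u\in U}\frac1u\Big)^{1/2}\Big(\sum_{u\in U}u\,r_u(r_u-1)\Big)^{1/2}\le\sqrt{2hNW}. \]
For each $w$ there are fewer than $w$ choices of $v<w$, so $\sum_{v<w}1/w\le|V|$ and $\sum_{v<w}1/w^2\le h$. The same two steps therefore give
\[ W-|V|\le\sum_{v<w}\frac{c_{vw}-1}{w}\le\Big(\sum_{v<w}\frac1{w^2}\Big)^{1/2}\Big(\sum_{v<w}c_{vw}(c_{vw}-1)\Big)^{1/2}\le\sqrt{2h\,C_4(H)}. \]
Eliminating $W$ from the last two displays proves the lemma.
\end{proof}

\subsection{Labeling the random graph}

Let $d\le n$ satisfy the hypothesis of (ii), and let $p=d/n$. Fix $0<\varepsilon<1$ and put $N=\lfloor(1-\varepsilon)n\log n\rfloor$. We show that almost surely $P(G_{n,p})>N$. By~(\ref{trivial}), this proves the statement about random graphs.

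Let $V=[N^{2/3}]$, and let $U$ consist of the integers in $[N^{2/3}]$ together with the primes in $[N]$. Consider an injection $\chi:[n]\to[N]$. For each $i\in[n]$, use Proposition~\ref{factor} to choose one pair $(u,v)\in U\times V$ with $uv=\chi(i)$. These $n$ pairs are distinct. They form the edges of a bipartite graph $H$, and we identify the edges of $H$ in this way with the vertices of $G_{n,p}$.

By the Prime Number Theorem, $|U|=\pi(N)+O(N^{2/3})\sim(1-\varepsilon)n$, so $e(H)-|U|\sim\varepsilon n$. Also $h\sim\log n$, $N\le n\log n$ and $|V|=o(n/(\log n)^2)$. Lemma~\ref{cycles} gives $\sqrt{2h\,C_4(H)}\ge(1-o(1))\,\varepsilon^2n/(2(\log n)^2)$, uniformly in $\chi$. Hence, for large $n$,
\begin{equation}\label{many}
C_4(H)\ge\frac{\varepsilon^4n^2}{9(\log n)^5}.
\end{equation}

A 4-cycle of $H$ has two pairs of opposite edges, $\{(u,v),(u',v')\}$ and $\{(u,v'),(u',v)\}$. These are two pairs of vertices of $G_{n,p}$, and in each pair the product of the labels is $uu'vv'$. With probability $p^2$ both pairs are edges of $G_{n,p}$, and then $\chi$ is not product-injective. A 4-cycle in a bipartite graph is determined by two opposite edges, so different 4-cycles involve different pairs, and these events are mutually independent. Thus $\chi$ is product-injective with probability at most $(1-p^2)^{C_4(H)}\le\exp(-p^2C_4(H))$. There are at most $N^n\le\exp(2n\log n)$ choices of $\chi$, so~(\ref{many}) gives
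\[ \mathbb P\big(P(G_{n,p})\le N\big)\le\exp\Big(2n\log n-\frac{\varepsilon^4d^2}{9(\log n)^5}\Big). \]
This tends to $0$, because $d^2/(n(\log n)^6)\to\infty$.

Finally we turn to $P(n,d)$, where we may assume $d\le n$ since $P(n,d)$ is nondecreasing in $d$. By what we have just proved, $G=G_{n,d/(3n)}$ almost surely has $P(G)\sim n\log n$. The probability that $G$ has a vertex of degree at least $k=\lceil d\rceil$ is at most
\[ n\binom nk\Big(\frac d{3n}\Big)^k\le n\Big(\frac e3\Big)^d\to0. \]
So there are $n$-vertex graphs $G$ of maximum degree at most $d$ with $P(G)\sim n\log n$. Together with~(\ref{trivial}), this gives $P(n,d)\sim n\log n$. \qed

\end{document}
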